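\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\im}{{\rm i}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\Vol}{{\rm Vol}(M)}
\newcommand{\qed}{\hfill$\blacksquare$}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{6D Hitchin Theory as 3D Gravity with All Kaluza-Klein Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
3D gravity is known to arise as the ${\rm SU}(2)$ invariant sector of Hitchin's theory of 3-forms on $M\times S^3$. We remove the assumption of invariance. In a gauge that every closed 3-form near an invariant solution can reach, the full non-linear Hitchin action becomes the action of 3D gravity, with $\mathfrak{su}(2)$ replaced by the Lie algebra of all divergence-free vector fields on the fibre. A gravitational Chern-Simons term is present, and the cohomology class of the 3-form fixes its coefficient. For closed hyperbolic $M$ we also evaluate the 6D one-loop partition function. It is the product of the partition functions of 3D gravity, of a 2-form field and of an infinite tower of Chern-Simons fields. The product converges once the volume terms are taken out, and these add up to $53\,\Vol/720\pi$.
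\end{abstract}

\section{Introduction}

In this paper we reduce Hitchin's 6D theory of 3-forms to three dimensions without discarding any of the Kaluza-Klein modes.

The field of this theory \cite{Hitchin} is a closed 3-form $\Omega$ in a fixed cohomology class. A form of negative type determines a second 3-form $\hat\Omega$, and the field equation is $d\hat\Omega=0$. Solutions are complex threefolds with holomorphic volume form $\Omega+\im\hat\Omega$. Herfray, Krasnov and Scarinci \cite{HKS} found that the ${\rm SU}(2)$ invariant forms on $M\times{\rm SU}(2)$ describe gravity on the 3-manifold $M$, with negative cosmological constant and coupled to a topological 2-form field.

This result has since been extended in several directions. A first order version was given in \cite{HK}. For the closely related Kodaira-Spencer theory, Erdmenger and collaborators matched the field equations with those of 3D gravity \cite{EKKMS}, and then matched the actions on $\HH_3\times S^3$ \cite{EKKS}. Ben-Shahar, Bonechi and Zabzine \cite{BBZ} reduced the Kodaira-Spencer action, together with its ghosts, around an arbitrary 3D solution. All these reductions keep only the fields that are invariant along the fibre. In particular, they cannot settle a question raised in \cite{HKS}, namely how the 6D and 3D one-loop partition functions are related, because every mode runs in the loop.

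Our setting is as follows. Let $P=M\times N$, where $M,N$ are closed connected oriented 3-manifolds and $b_1(N)=0$. The main example is $N=S^3$. By the K\"unneth theorem, a class in $H^3(P)$ with positive integral over the fibre $N$ is represented by $\nu+\omega$, where $\nu$ is a volume form on $N$ and $\omega$ is a 3-form on $M$. We fix such a class and put $c=\int_P\nu\wedge\omega$.

\begin{definition}
A closed 3-form $\Omega$ of negative type in the class $[\nu+\omega]$ is called adapted if it restricts to $\nu$ on every fibre. It is called special if, in addition, $\hat\Omega$ restricts on every fibre to a constant multiple of $\nu$. The constant may depend on the fibre.
\end{definition}

For $N={\rm SU}(2)$ with its invariant volume form, the invariant 3-forms of \cite{HKS} are special. Unlike invariance, however, the two conditions just defined are gauge conditions.

\begin{proposition}\label{p-gauge}
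Let $\Omega$ be a closed form of negative type in the class $[\nu+\omega]$, not necessarily a solution. If its restrictions to the fibres vanish nowhere, a diffeomorphism isotopic to the identity makes it adapted. If it is sufficiently $C^3$-close to a special solution, such a diffeomorphism makes it special.
\end{proposition}

Let $\s$ be the Lie algebra of divergence-free vector fields on $(N,\nu)$. It carries an invariant bilinear form, the helicity, so an $\s_\C$-valued 1-form $A$ on $M$ has a Chern-Simons functional $CS(A)$, see (\ref{CS}).

\begin{proposition}\label{p-action}
On adapted forms, the Hitchin action is obtained from the polynomial action (\ref{S-poly}) by eliminating an auxiliary frame $E$ and an auxiliary scalar $\eta$. The remaining fields are a potential for an $\s$-connection $W$ and a 2-form $b$. Special forms are those for which $\eta$ is constant along the fibres. In this gauge $b$ is a Lagrange multiplier that makes $\eta$ constant and $E$ take values in $\s$, and the action becomes
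\begin{equation}\label{S-red}
S[A,\eta]=\ima\left(z^2\,CS(A)-c\,z\right),\qquad z=1+\im\eta,\qquad A=W+\im\bar z E .
\end{equation}
\end{proposition}

In terms of $W$ and $E$ this is the Einstein-Cartan action plus a gravitational Chern-Simons term, see (\ref{S-EC}), with $\s$ in place of $\mathfrak{su}(2)$. It involves no expansion around a background. To describe its critical points, let $\nu_A$ be the 3-form on $P$ that equals $\nu$ on the fibres and annihilates the horizontal vectors of $A$. We call $E=\ima A$ positive if it gives an orientation preserving isomorphism $T_xM\to T_yN$ at every point $(x,y)\in P$.

\begin{proposition}\label{p-solutions}
The map $(A,\eta)\mapsto\re(z\nu_A)$ is a bijection from the critical points of (\ref{S-red}) with $\ima A$ positive onto the special solutions of Hitchin's equations. These critical points are the pairs in which $A$ is flat and $\eta$ is given by the first of the formulas
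\begin{equation}\label{on-shell}
\eta=\frac{\re CS(A)-c/2}{\ima CS(A)},\qquad S=\frac{|CS(A)-c/2|^2}{\ima CS(A)} .
\end{equation}
The second formula gives the value of the Hitchin action.
\end{proposition}

Our other main result is about the quantum theory. Take $N={\rm SU}(2)$ and $M=\Gamma\backslash\HH_3$, with $\Gamma\subset{\rm SL}(2,\C)$ torsion-free. Every homomorphism $\chi:\Gamma\to{\rm SU}(2)$ gives a special solution $P_\chi$. For trivial $\chi$ this is the lift of the hyperbolic metric found in \cite{HKS}, while for non-central $\chi$ it has no ${\rm SU}(2)$ symmetry. Pestun and Witten \cite{PW} expressed the one-loop partition function of Hitchin's theory on a K\"ahler manifold as a ratio $Z=I_1/I_0$ of holomorphic Ray-Singer torsions. The manifolds $P_\chi$ are not K\"ahler, but we prove that the Gaussian integral still equals this ratio mode by mode. We therefore define $Z$ as the zeta-regularised ratio, with zero modes omitted and with the metric (\ref{metric}).

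Let $V_n={\rm Sym}^n\C^2$, with $\Gamma$ acting through ${\rm SL}(2,\C)$, and let $\chi_m={\rm Sym}^m\chi$. Denote by $T_{n,m}$ the Ray-Singer torsion of $M$ with coefficients in $V_n\otimes\chi_m$, and take out its volume term by setting
\begin{equation}\label{T-hat}
\hat T_{n,m}=T_{n,m}\,e^{(m+1)\kappa_n\Vol},\qquad \kappa_n=\frac{3n^2+6n+2}{12\pi}.
\end{equation}

\begin{proposition}\label{p-loop}
The one-loop partition function of $P_\chi$ is the absolutely convergent product
\begin{equation}\label{Z}
Z=\exp\left(\frac{53}{720\pi}\Vol\right)\ \hat T_{0,0}^{-1}\prod_{n,m\geq0,\ |n-m|=2}\hat T_{n,m}.
\end{equation}
For $n\geq3$ the factors are
\begin{equation}\label{geodesics}
\hat T_{n,m}=\prod_{[\gamma]\ {\rm primitive}}\ \prod_{r\geq1}\left|\det\left(1-\lambda_\gamma^{\,n+2r}\chi_m(\gamma)\right)\right|^{-1},
\end{equation}
where $[\gamma]$ runs over the primitive conjugacy classes of $\Gamma$, and $\lambda_\gamma$ is the eigenvalue of $\gamma$ with $|\lambda_\gamma|<1$.
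\end{proposition}

Here $T_{2,0}$ is the one-loop partition function of 3D gravity, and $T_{0,0}^{-1}$ is that of the 2-form field computed in Section 4.2 of \cite{HKS}. The pairs $(n,m)$ in (\ref{Z}) label precisely the Kaluza-Klein modes of $\s$. This answers the question of \cite{HKS} mentioned above.

Several ideas used below come from elsewhere. Kodaira-Spencer theory was already viewed in \cite{BCOV} as a Chern-Simons theory of volume preserving diffeomorphisms, in six dimensions and relative to a background complex structure. In twisted holography, a 3D higher-spin Chern-Simons description was proposed in \cite{BR}, and the spectrum on ${\rm SL}(2,\C)$ and its symmetry algebra of holomorphic divergence-free vector fields were worked out in \cite{CG}. Chern-Simons terms built from the helicity \cite{AK} occur in the theory of membranes \cite{BT}. The shape of (\ref{S-red}) reflects the Legendre transform relating the Hitchin action to the prepotential \cite{DGNV}. The complex manifolds $P_\chi$ are due to Ghys \cite{Ghys}. For a single 3D field and trivial $\chi$, formulas of the type (\ref{geodesics}) are due to Giombi, Maloney and Yin \cite{GMY} and to M\"uller \cite{Mueller}. What we add is the exact off-shell reduction of Propositions \ref{p-gauge}--\ref{p-solutions} and the 6D formula (\ref{Z}).

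Sections \ref{sec:forms} and \ref{sec:3d} collect what we need about 3-forms and about the algebra $\s$. The reduction is carried out in Section \ref{sec:reduction}. Section \ref{sec:hyperbolic} describes the solutions $P_\chi$ and their fluctuations, and Section \ref{sec:loop} computes $Z$. The construction of the special gauge is in the Appendix.

\section{Geometry of 3-forms on a product}
\label{sec:forms}

\subsection{The volume functional}

We use the following facts from \cite{Hitchin}. A real 3-form $\Omega$ on an oriented 6-manifold is of negative type if and only if it is the real part of a decomposable complex 3-form $\Psi$ with $\re\Psi\wedge\ima\Psi>0$. Such a $\Psi=\Omega+\im\hat\Omega$ is unique and depends smoothly on $\Omega$. We take its kernel to be the space of $(0,1)$ vectors of an almost-complex structure. The action is
\begin{equation}
S_H[\Omega]=\frac12\int_P\Omega\wedge\hat\Omega .
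\end{equation}
A closed $\Omega$ is critical in its cohomology class if and only if $d\Psi=0$, and the almost-complex structure is then integrable.

\subsection{Decomposable forms as connections}

Let $x^\mu$ and $y^a$ be oriented coordinates on $M$ and $N$, and orient $P$ by $\nu\wedge d^3x$. A form has degree $[p,q]$ if it has degree $p$ along $M$ and $q$ along $N$. Correspondingly $d=d_M+d_N$.

Consider $A=dx^\mu A_\mu$, where the $A_\mu$ are arbitrary complex vertical vector fields on $P$. The operator $i_A=dx^\mu\wedge i_{A_\mu}$ is the even derivation of the exterior algebra that sends $dy^a$ to $A^a_\mu dx^\mu$ and $dx^\mu$ to zero. Operators of this kind commute with each other and annihilate 6-forms. Hence, for any two 3-forms $\phi,\psi$,
\begin{equation}\label{parts}
i_A\phi\wedge\psi=-\phi\wedge i_A\psi,\qquad e^{i_A}\phi\wedge e^{i_A}\psi=\phi\wedge\psi .
\end{equation}
The form
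\begin{equation}
\nu_A=e^{-i_A}\nu=\nu-i_A\nu+\tfrac12 i_A^2\nu-\tfrac16 i_A^3\nu
\end{equation}
is decomposable, and its kernel is spanned by $X_\mu=\partial_\mu+A_\mu$. Conversely, if a decomposable form does not vanish on the fibres, its kernel is a complement to the vertical space. It is therefore equal to $z\nu_A$ for a unique $A$ and a unique nowhere vanishing function $z$. Note also that a real $E$ is positive if and only if $\nu\wedge i_E^3\nu>0$.

The curvature of $A$ is $F_{\mu\lambda}=[X_\mu,X_\lambda]$, that is, $F(A)=d_MA+\frac12[A\wedge A]$ with the Lie bracket of vector fields.

\begin{proposition}\label{p-closed}
For a nowhere vanishing function $z$, the form $z\nu_A$ is closed if and only if
\begin{equation}\label{closure}
\partial_\mu z+\dv(zA_\mu)=0,\qquad F(A)=0,
\end{equation}
where $\dv$ is the divergence along $N$ with respect to $\nu$.
\end{proposition}

To see this, put $\Psi=z\nu_A$ and evaluate $d\Psi$ on the fields $X_\mu$ and on vertical fields $v_a$. Since $i_{X_\mu}\Psi=0$ and $[X_\mu,v_a]$ is vertical, the invariant formula for $d$ gives
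\begin{align*}
d\Psi(X_\mu,v_1,v_2,v_3)&=(X_\mu z+z\dv A_\mu)\,\nu(v_1,v_2,v_3),\\
d\Psi(X_\mu,X_\lambda,v_1,v_2)&=-z\,\nu(F_{\mu\lambda},v_1,v_2).
\end{align*}
The component $d\Psi(X_1,X_2,X_3,v)$ vanishes, because in each of its terms $\Psi$ has some $X_\mu$ as an argument. \qed

\section{3D gravity with divergence-free vector fields}
\label{sec:3d}

\subsection{The invariant form}

We have $H^1(N,\R)=H^2(N,\R)=0$. Thus every $u\in\s$ has a potential $\alpha_u$ with $d\alpha_u=i_u\nu$, unique up to an exact form. The helicity
\begin{equation}
\langle u,v\rangle=-\int_N\alpha_u\wedge d\alpha_v=-\int_N\alpha_u(v)\,\nu
\end{equation}
is then well-defined and symmetric. It is non-degenerate, because $\alpha_u$ can be any 1-form. From $i_{[u,v]}\nu=d\,i_ui_v\nu$ we get
\begin{equation}\label{triple}
\langle[u,v],w\rangle=\int_N\nu(u,v,w)\,\nu .
\end{equation}
This is totally antisymmetric, so the helicity is invariant. We extend it bilinearly to $\s_\C$.

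\subsection{Chern-Simons functional}

For an $\s_\C$-valued 1-form on $M$ we define
\begin{equation}\label{CS}
CS(A)=\int_M\left(\frac12\langle A\wedge dA\rangle+\frac16\langle A\wedge[A\wedge A]\rangle\right),\qquad \delta\,CS(A)=\int_M\langle\delta A\wedge F(A)\rangle .
\end{equation}
Both terms are integrals over $P$. With $\alpha_A=dx^\mu\wedge\alpha_{A_\mu}$ we have $d_N\alpha_A=-i_A\nu$, and for any $\s_\C$-valued 1-forms $A,B,C$
\begin{equation}\label{six-d}
\int_M\langle dA\wedge B\rangle=-\int_Pd_M\alpha_A\wedge i_B\nu,\qquad
\int_M\langle A\wedge[B\wedge C]\rangle=\int_P\nu\wedge i_Ai_Bi_C\nu .
\end{equation}
Indeed, writing $dx^{\mu\lambda\rho}=dx^\mu\wedge dx^\lambda\wedge dx^\rho$, one has $d_M\alpha_A\wedge i_B\nu=(\partial_\mu\alpha_{A_\lambda})(B_\rho)\,\nu\wedge dx^{\mu\lambda\rho}$ and $i_Ai_Bi_C\nu=\nu(A_\mu,B_\lambda,C_\rho)\,dx^{\mu\lambda\rho}$.

\subsection{The case $N={\rm SU}(2)$}

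Let $\tau_i=-\frac{\im}{2}\sigma_i$, with $\sigma_i$ the Pauli matrices. The vector fields $u_i(g)=-\tau_ig$ and $u_i'(g)=g\tau_i$ span two commuting copies of $\mathfrak{su}(2)$, both with structure constants $\epsilon_{ijk}$. Normalise the invariant volume form by $\nu(u_1,u_2,u_3)=1$, so that $\int_N\nu=16\pi^2$. Then (\ref{triple}) gives $\langle u_i,u_j\rangle=16\pi^2\delta_{ij}$. For $A=(w^i+\im e^i)u_i$ we find
\begin{equation}
\ima CS(A)=16\pi^2\int_M\left(e^i\wedge f^i-\frac16\epsilon_{ijk}\,e^i\wedge e^j\wedge e^k\right),
\end{equation}
where $f^i$ is the curvature of $w^i$. This is the usual action of 3D gravity with $\Lambda=-1$.

The other modes follow from the Peter-Weyl theorem. Under left and right translations, functions on ${\rm SU}(2)$ decompose as $\bigoplus_nV_n\boxtimes V_n$, and vector fields as $\bigoplus_nV_n\boxtimes(V_n\otimes V_2)$. The divergence maps onto the functions of zero mean. Hence, up to completion,
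\begin{equation}\label{spectrum}
\s_\C=\bigoplus_{|n-m|=2}V_n\boxtimes V_m .
\end{equation}
Ordinary gravity is the summand $(n,m)=(2,0)$.

\section{Dimensional reduction without truncation}
\label{sec:reduction}

We return to a general $N$. No field in this section is assumed to have any symmetry.

\subsection{Parametrising the cohomology class}

Suppose that the restrictions of $\Omega$ to the fibres vanish nowhere. They form a smooth family of volume forms on $N$, each with the same integral as $\nu$. Moser's argument \cite{Moser}, with the primitives supplied by Hodge theory on $N$, depends smoothly on $x\in M$. It gives a fibre preserving isotopy after which $\Omega$ is adapted. This is the first half of Proposition \ref{p-gauge}.

Now let $\Omega=\nu+\omega+dB$ be adapted. The $[0,2]$ part of $B$ is $d_N$-closed. Since $H^2(N,\R)=0$ it is $d_N$-exact, and we remove it by adding an exact form to $B$. Therefore
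\begin{equation}\label{param}
\Omega=\nu+\omega+d(\alpha+b),
\end{equation}
with $\alpha$ of degree $[1,1]$ and $b$ of degree $[2,0]$. The equation $d_N\alpha=-i_W\nu$ defines an $\s$-valued 1-form $W$ on $M$, and every such $W$ occurs. Expanding the exponential we get
\begin{equation}\label{omega-W}
e^{i_W}\Omega=\nu+\beta+\sigma,
\end{equation}
where the forms $\beta$ and $\sigma$, of degrees $[2,1]$ and $[3,0]$, are
\begin{equation}\label{beta}
\beta=d_M\alpha+d_Nb-\tfrac12i_W^2\nu,\qquad
\sigma=\omega+d_Mb+i_W(d_M\alpha+d_Nb)-\tfrac13i_W^3\nu .
\end{equation}

\subsection{A polynomial action}

Consider a decomposable form $\Psi=z\nu_A$ whose real part agrees with $\Omega$ in degrees $[0,3]$ and $[1,2]$. This means $\re z=1$ and $\re(zA)=W$. The general solution is
\begin{equation}\label{z-A}
z=1+\im\eta,\qquad A=W+\im\bar zE,
\end{equation}
where $\eta$ is a real function on $P$ and the $E_\mu=\ima A_\mu$ are real vertical vector fields. We treat $\eta$ and $E$ as independent fields, with $E$ positive, and define
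\begin{equation}\label{S-first}
S[\alpha,b,E,\eta]=\int_P\left(\Omega\wedge\ima\Psi-\frac12\re\Psi\wedge\ima\Psi\right).
\end{equation}
This is a variant of the first order action of \cite{HK} that keeps track of the cohomology class.

Since $e^{i_W}\Psi=z\exp(-\im\bar z\,i_E)\nu$, we have
\begin{align}
e^{i_W}\re\Psi&=\nu-\tfrac12|z|^2i_E^2\nu+\tfrac13\eta|z|^2i_E^3\nu,\label{re-psi}\\
e^{i_W}\ima\Psi&=\eta\nu-|z|^2i_E\nu+\tfrac12\eta|z|^2i_E^2\nu+\tfrac16(1-\eta^2)|z|^2i_E^3\nu .
\end{align}
We compute the wedge products with the help of (\ref{parts}), which gives in particular $i_E^2\nu\wedge i_E\nu=\nu\wedge i_E^3\nu$. The results are
\begin{equation}\label{volume}
\tfrac12\re\Psi\wedge\ima\Psi=\tfrac13|z|^2\,\nu\wedge i_E^3\nu
\end{equation}
and
\begin{equation}\label{S-poly}
S=\int_P\left(\eta\,\sigma\wedge\nu-(1+\eta^2)\,\beta\wedge i_E\nu-\frac16(1+\eta^2)^2\,\nu\wedge i_E^3\nu\right).
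\end{equation}

The fields $E$ and $\eta$ appear here without derivatives. The variation $i_{\delta E}\nu$ is an arbitrary form of degree $[1,2]$, and $\nu\wedge i_{\delta E}i_E^2\nu=i_E^2\nu\wedge i_{\delta E}\nu$. So the $E$ equation is the first of the two equations below. Substituting it into the $\eta$ equation gives the second:
\begin{equation}
\beta=-\tfrac12|z|^2i_E^2\nu,\qquad\sigma=\tfrac13\eta|z|^2i_E^3\nu .
\end{equation}
By (\ref{omega-W}) and (\ref{re-psi}), together they say $\re\Psi=\Omega$. In view of (\ref{volume}), they have a solution with $E$ positive exactly when $\Omega$ is of negative type. The solution is then unique, it has $\ima\Psi=\hat\Omega$, and (\ref{S-first}) takes the value $S_H[\Omega]$. The restriction of $\hat\Omega$ to a fibre is $\eta\nu$, so $\Omega$ is special if and only if $\eta$ depends on $x$ alone.

\subsection{The 2-form as a Lagrange multiplier}

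The field $b$ enters (\ref{S-first}) only through $\int db\wedge\ima\Psi=-\int b\wedge d\ima\Psi$. It imposes the vanishing of the $[1,3]$ part of $d\ima\Psi$. The $[1,3]$ part of $d\re\Psi$ is zero already, because $\dv W_\mu=0$. The constraint is therefore
\begin{equation}\label{constraint}
\partial_\mu z+\dv(zA_\mu)=0 .
\end{equation}
If $\eta$ depends on $x$ alone, integration over the fibre gives $\partial_\mu\eta=0$. What is left of (\ref{constraint}) is $\dv E_\mu=0$. Thus, in the special gauge the constraint says precisely that $\eta$ is a number and that $A$ takes values in $\s_\C$.

\subsection{Calculation of the action}

On the constraint surface $S$ does not depend on $b$, and we may set $b=0$ in (\ref{beta}). Using (\ref{parts}) and (\ref{six-d}) we obtain
\begin{align*}
\int_P\sigma\wedge\nu&=-c-\int_Pd_M\alpha\wedge i_W\nu+\frac13\int_P\nu\wedge i_W^3\nu=2\,CS(W)-c,\\
-\int_P\beta\wedge i_E\nu&=-\int_Pd_M\alpha\wedge i_E\nu+\frac12\int_P\nu\wedge i_Ei_W^2\nu=\int_M\langle E\wedge F(W)\rangle .
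\end{align*}
The action (\ref{S-poly}) becomes
\begin{equation}\label{S-EC}
S=\int_M\left(|z|^2\langle E\wedge F(W)\rangle-\frac{|z|^4}{6}\langle E\wedge[E\wedge E]\rangle\right)+\eta\,\big(2\,CS(W)-c\big).
\end{equation}
On the other hand, with $\nabla E=dE+[W\wedge E]$,
\[
z^2CS(W+\im\bar zE)=z^2CS(W)+\int_M\left(\im z|z|^2\langle E\wedge F(W)\rangle-\frac{|z|^4}{2}\langle E\wedge\nabla E\rangle-\frac{\im\bar z|z|^4}{6}\langle E\wedge[E\wedge E]\rangle\right).
\]
The imaginary part of this, minus $c\eta$, is (\ref{S-EC}). The proof of Proposition \ref{p-action} is complete. \qed

\subsection{Critical points}

The change of variables from $(W,E,\eta)$ to $(A,\eta)$ is invertible. Varying (\ref{S-red}) with respect to $A$ and $\eta$ gives
\begin{equation}\label{feqs}
F(A)=0,\qquad 2\re\big(z\,CS(A)\big)=c .
\end{equation}
For flat $A$ we can replace $dA$ by $-\frac12[A\wedge A]$ in (\ref{CS}), and (\ref{six-d}) then gives
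\begin{equation}\label{period}
2\,CS(A)=-\frac16\int_P\nu\wedge i_A^3\nu=\int_P\nu\wedge\nu_A .
\end{equation}
So the second equation in (\ref{feqs}) reads $\int_P\nu\wedge\re(z\nu_A)=c$. As $\re z=1$, this is the statement that $\re(z\nu_A)$ lies in the class $[\nu+\omega]$.

Given a critical point, $z\nu_A$ is closed by Proposition \ref{p-closed}, and its real part is a special solution in the correct class. Conversely, a special solution has $\Omega+\im\hat\Omega=z\nu_A$ for unique $z=1+\im\eta(x)$ and $A$, with $\ima A$ positive by (\ref{volume}). Both equations (\ref{closure}) hold. The first makes $z$ constant and $A$ divergence-free, and (\ref{feqs}) follows. This is the required bijection.

By (\ref{period}), $\nu_A$ is cohomologous to $\nu+\omega'$, where $\omega'$ is a complex 3-form on $M$ with $\int_P\nu\wedge\omega'=2\,CS(A)$. Hence
\[
0<S_H=\frac{|z|^2}{4\im}\int_P\overline{\nu_A}\wedge\nu_A=|z|^2\ima CS(A).
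\]
We can therefore solve the second equation in (\ref{feqs}) for $\eta$. This gives (\ref{on-shell}) and finishes the proof of Proposition \ref{p-solutions}. \qed

\subsection{Diffeomorphisms}

The infinitesimal symmetries of the two theories also match on solutions. A real vector field on $P$ can be written as $\xi=\xi^\mu X_\mu+\epsilon$, with $\epsilon$ complex and vertical. Since $\ima\epsilon=-\xi^\mu E_\mu$, the map $\xi\mapsto\epsilon$ is a bijection. We have ${\cal L}_\xi\Psi=d\,i_\epsilon\Psi$, and this restricts to $z(\dv\epsilon)\nu$ on the fibres. Thus $\xi$ preserves the special gauge exactly when $\epsilon$ takes values in $\s_\C$. It then acts by $\delta A_\mu=[\epsilon,X_\mu]=-(\partial_\mu\epsilon+[A_\mu,\epsilon])$, which is a gauge transformation.

\subsection{The invariant sector}

In terms of $e=|z|E$, the field equations of (\ref{S-EC}) for $E$ and $W$ are
\begin{equation}
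F(W)=\tfrac12[e\wedge e],\qquad\nabla e=\rho\,[e\wedge e],\qquad\rho=-\eta/\sqrt{1+\eta^2}.
\end{equation}
For $\mathfrak{su}(2)$-valued fields these are the equations with torsion found in Section 7 of \cite{HKS}. The reduced action computed there gave zero torsion instead, because its variations change the cohomology class. When the class is held fixed the action acquires the term $2\eta\,CS(W)$, and this term produces the torsion. Its value is determined by (\ref{on-shell}).

\section{Solutions over a hyperbolic base}
\label{sec:hyperbolic}

From now on $G={\rm SL}(2,\C)$, $N=K={\rm SU}(2)$ and $M=\Gamma\backslash G/K$.

\subsection{The manifolds $P_\chi$}

Let $a=(w^i+\im e^i)\tau_i$ be the flat $G$-connection of the hyperbolic metric, and let $a'$ be a flat ${\rm SU}(2)$ connection with holonomy $\chi$. Both are global 1-forms, since bundles over $M$ with these structure groups are trivial. The connection $A=a^iu_i+a'^iu_i'$ is flat, and $\ima A=e^iu_i$ is positive. By Proposition \ref{p-solutions} it gives a solution for every value of $c$.

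On the universal cover of $M$ write $a=h^{-1}dh$ and $a'=k^{-1}dk$, and put $\Phi(x,g)=h(x)\,g\,k(x)^{-1}\in G$. Direct differentiation gives $X_\mu\Phi=0$, so $\Phi$ is holomorphic. It is a diffeomorphism onto $G$, because $x\mapsto h(x)K$ is an isometry onto $\HH_3$. Our complex manifold is therefore
\begin{equation}
P_\chi=G/\!\sim,\qquad g\sim\gamma\,g\,\chi(\gamma)^{-1},\quad\gamma\in\Gamma .
\end{equation}
Let $g^{-1}dg=\Theta^i\tau_i$ be the holomorphic Maurer-Cartan form on $G$. The metric of curvature $-1$ on $\HH_3$ pulls back to $\sum_i(\ima\Theta^i)^2$. On $P_\chi$ we use the Hermitian metric
\begin{equation}\label{metric}
ds^2=\frac12\sum_i\left((\re\Theta^i)^2+(\ima\Theta^i)^2\right),
\end{equation}
for which the forms $\Theta^i/2$ and $\bar\Theta^i/2$ are orthonormal.

\subsection{Decomposition of the Dolbeault complex}

We give the flat bundle $V_n$ over $M$ its canonical metric, in which the norm of $v$ at the point $gK$ is $|g^{-1}v|$. Decompositions of Dolbeault cohomology by representations are known for such manifolds, see \cite{Akhiezer}. We need one for the whole spectrum.

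\begin{proposition}\label{p-dolbeault}
For $p=0,1$, the Dolbeault Laplacian on $(p,q)$-forms on $P_\chi$ is unitarily equivalent to the direct sum, over $n\geq0$, of the Hodge Laplacians on $q$-forms on $M$ with values in the flat bundles $V_n\otimes\chi_n\otimes\chi_{2p}$.
\end{proposition}

For a proof, let $\pi:G\to\HH_3$ be the projection. Let $\cO_n$ be the space of matrix coefficients of $V_n$, viewed as holomorphic functions on $G$. Under left translations by $G$ and right translations by $K$ it is isomorphic to $V_n\boxtimes V_n$. Consider the $G\times K$ equivariant map
\begin{equation}\label{lift}
\phi\otimes f\mapsto f\,(\pi^*\phi)^{0,q},\qquad\phi\in\Lambda^q(\HH_3),\quad f\in\cO_n .
\end{equation}
It takes $d$ to $\bar\partial$, because $\bar\partial f=0$ and $(d\psi)^{0,q+1}=\bar\partial\psi^{0,q}$ for any $q$-form $\psi$. Next, $(\ima\Theta^i)^{0,1}=\im\bar\Theta^i/2$, so $\phi\mapsto(\pi^*\phi)^{0,q}$ is pointwise a unitary isomorphism onto $\Lambda^{0,q}$. By the Peter-Weyl theorem, $L^2(gK)$ is the orthogonal sum of the restrictions of the $\cO_n$, on every fibre $gK$. The metric that this induces on $\cO_n$ is equivariant, so by Schur's lemma it is a constant multiple of the canonical one.

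Passing to $\Gamma$-invariant forms, (\ref{lift}) identifies the square integrable $(0,q)$-forms on $P_\chi$ with the orthogonal sum of the spaces of $q$-forms with values in $V_n\otimes\chi_n$. The projections on the summands are averages of right translations against characters of $K$. They commute with $\bar\partial$, hence with its adjoint, and so the Laplacians correspond. Finally, the $\Theta^i/2$ are a holomorphic unitary frame of $\Lambda^{1,0}$ on which $\Gamma$ acts by $\chi_2$. This gives the case $p=1$. \qed

The 3D Laplacians can be expressed through the Casimir operator of $G$. Let $Y_i$ and $Y_i'$ be the real left-invariant vector fields generated by $\tau_i$ and $\im\tau_i$, and put $\cC=\sum_i(Y_i'^2-Y_i^2)$. Let $U$ be a unitary representation of $\Gamma$. Forms on $M$ with values in $V_n\otimes U$ are equivariant functions on $G$ with values in $\Lambda^qV_2\otimes V_n\otimes U$. Kuga's formula \cite{MM} states that on them
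\begin{equation}\label{kuga}
\Delta_q=-\cC+2j(j+1),\qquad j=n/2 .
\end{equation}

\begin{corollary}
If the image of $\chi$ is not central, the solution $P_\chi$ admits no non-trivial ${\rm SU}(2)$ symmetry.
\end{corollary}

Indeed, for $q=0$ we have $-\sum_iY_i^2=j(j+1)$, so (\ref{kuga}) gives $\Delta_0\geq j(j+1)$. Only $n=0$ can then contribute to the holomorphic sections of $T^{1,0}\cong\Lambda^{1,0}$. These are the $\Gamma$-invariant vectors of $\chi_2$, so the Lie algebra of holomorphic vector fields has complex dimension at most one. \qed

\subsection{The Gaussian integral}

For a complex with Laplacians $\Delta_q$ we use the convention of \cite{PW} for the torsion,
\begin{equation}\label{torsion}
\tor=\prod_q({\det}'\Delta_q)^{(-1)^{q+1}q/2}=\exp\left(\tfrac12\zeta'(0)\right),\qquad\zeta(s)=\sum_q(-1)^qq\,{\rm Tr}'\,\Delta_q^{-s},
\end{equation}
where a prime on $\det$ or ${\rm Tr}$ means that zero modes are omitted. The torsion of $(\Lambda^{p,\bullet},\bar\partial)$ is denoted by $I_p$. In finite dimensions $\tor=\prod_k|\det d_k|^{(-1)^k}$, where $|\det d_k|$ is the product of the non-zero singular values of the $k$-th differential.

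The first steps of the computation in \cite{PW} hold on any solution. In $\delta\Omega=dB$, the part of $B$ of type $(2,0)+(0,2)$ has the form $i_\xi\Omega$ and is removed by a diffeomorphism, with no determinant arising. On the $(1,1)$ part the Hessian is a constant multiple of $\int B\wedge\im\partial\bar\partial B$, and we absorb the constant into the measure. The remaining gauge symmetries extend this operator to the complex
\begin{equation}\label{L}
L:\quad\Lambda^0\xrightarrow{d_0}\Lambda^1\xrightarrow{d_1}\Lambda^{1,1}\xrightarrow{d_2}\Lambda^{2,2}\xrightarrow{d_3}\Lambda^5\xrightarrow{d_4}\Lambda^6 .
\end{equation}
Here $d_2=\im\partial\bar\partial$, $d_1$ is the $(1,1)$ part of $d$, and the other maps are $d$. By Schwarz's rule \cite{Schwarz}, the modulus of the Gaussian integral is $|\det d_2|^{-1/2}|\det d_1||\det d_0|^{-1}$. This equals $\tor(L)^{-1/2}$, because the Hodge star identifies $d_3,d_4$ with the adjoints of $d_1,d_0$, up to sign.

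From this point on \cite{PW} uses the K\"ahler identities, and we need a replacement. Let $\cC$ act on the coefficients of a form in the frame $\Theta^i,\bar\Theta^i$, and define
\begin{equation}
D=-\cC-2\sum_i{\cal L}_{Y_i}^2 .
\end{equation}
Both terms descend to $P_\chi$. They commute with $\partial$, $\bar\partial$, the Hodge star and complex conjugation. For the first term this holds because $\cC$ is real and central, and for the second because the $Y_i$ generate holomorphic isometries. The operator $D$ is self-adjoint, and it is elliptic, since its leading part is $-\sum_i(Y_i'^2+Y_i^2)$. Each of its eigenspaces is thus a finite-dimensional double complex $\cA^{\bullet,\bullet}$. All but finitely many of them contain no $\bar\partial$-harmonic forms.

\begin{proposition}\label{p-modes}
On every eigenspace of $D$ without $\bar\partial$-harmonic forms, $L$ is exact and $\tor(L)^{-1/2}=I_1/I_0$.
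\end{proposition}

On such an eigenspace $\bar\partial$ is exact, and so is $\partial$ by conjugation. A bounded double complex with exact rows and columns is a direct sum of squares, each with a basis $\phi,\partial\phi,\bar\partial\phi,\partial\bar\partial\phi$, see \cite{Stelzig}. Let $\bar I_q$ be the torsion of $(\cA^{\bullet,q},\partial)$, and consider
\[
Q=\tor(L)\cdot\tor(\cA,d)\cdot(I_1/I_0)\cdot(\bar I_1/\bar I_0).
\]
A change of the inner product on a single $\cA^{p,q}$ multiplies the four factors by powers of one and the same number. Up to the common sign $(-1)^{p+q}$, the exponents are
\[
\begin{array}{llll}
(1,1,-1,-1)&\text{for }p,q\leq1,\qquad&(0,1,-1,0)&\text{for }p\leq1<q,\\
(-1,1,0,0)&\text{for }p,q\geq2,&(0,1,0,-1)&\text{for }q\leq1<p .
\end{array}
\]
They add up to zero in each case, so $Q$ does not depend on the inner products. Choose these so that the bases of the squares are orthonormal. Each complex in $Q$ then splits into isometries between two lines and whole squares, and a whole square has torsion $\sqrt2/\sqrt2$. Hence all these complexes are exact and $Q=1$.

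For the original inner products, conjugation gives $\bar I_p=I_p$. The Hodge star shows that $d$ has the same singular values in degrees $k$ and $5-k$, so $\tor(\cA,d)=1$. Thus $\tor(L)=(I_0/I_1)^2$. \qed

This justifies the definition $Z=I_1/I_0$ made in the Introduction, in which both torsions are regularised by (\ref{torsion}).

\section{The one-loop partition function}
\label{sec:loop}

Proposition \ref{p-dolbeault} suggests that $I_p$ is a product of 3D torsions. That product diverges, since the logarithms of its factors grow like $n^3$. We therefore sum over $n$ in the zeta function and only then continue to $s=0$.

\subsection{The trace formula}

For $\gamma\neq1$ write $\lambda_\gamma=e^{(-\ell_\gamma+\im\theta_\gamma)/2}$. Here $\ell_\gamma$ is the length of the corresponding closed geodesic, and we let $\ell^0_\gamma$ be the length of the underlying primitive one. The number of conjugacy classes with $\ell_\gamma\leq\ell$ is $O(e^{2\ell})$.

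Let $U$ be a unitary representation of $\Gamma$ with real character. Let $R$ be a representation of $K$ whose character on ${\rm diag}(e^{\im\theta/2},e^{-\im\theta/2})$ is $\sum_ke^{\im k\theta}$, with the weights $k$ repeated according to multiplicity. On sections of the bundle over $M$ defined by $R\otimes U$, the Selberg trace formula reads
\begin{equation}\label{selberg}
{\rm Tr}\,e^{t\cC}=\sum_ke^{t(k^2-1)}\left(\dim U\,\Vol\,\frac{1+2k^2t}{(4\pi t)^{3/2}}+\sum_{[\gamma]\neq1}w_\gamma\cos(k\theta_\gamma)\frac{e^{-\ell_\gamma^2/4t}}{\sqrt{4\pi t}}\right),
\end{equation}
where
\[
w_\gamma=\frac{\ell^0_\gamma\,{\rm tr}\,U(\gamma)}{2(\cosh\ell_\gamma-\cos\theta_\gamma)} .
\]
This is the formula of \cite{Wallach} for $G={\rm SL}(2,\C)$, see also \cite{MP}. In our normalisation, the principal series with parameters $k$ and $\mu\in\R$ has Casimir eigenvalue $k^2-1-\mu^2$ and Plancherel density $(\mu^2+k^2)\,d\mu/4\pi^2$, and we have carried out the integrals over $\mu$.

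\subsection{A single Kaluza-Klein level}

This part of the computation is standard, compare \cite{Mueller,MP}. Let $\zeta_{n,U}$ be the zeta function (\ref{torsion}) of $M$ with coefficients in $V_n\otimes U$. The relevant virtual representation of $K$ is $\sum_q(-1)^qq\,\Lambda^qV_2\otimes V_n=(V_2-3V_0)\otimes V_n$. Its character is
\[
(2\cos\theta-2)\,\frac{\sin(j+\frac12)\theta}{\sin\frac12\theta}=2\cos(j+1)\theta-2\cos j\theta .
\]
After the shift in (\ref{kuga}), the exponential in (\ref{selberg}) becomes $e^{-tj^2}$ for $k=\pm(j+1)$, and $e^{-t(j+1)^2}$ for $k=\pm j$.

For $n\geq3$ and large $\re s$, the Mellin transform of the heat trace gives
\begin{equation}\label{zeta-n}
\zeta_{n,U}(s)=\frac{1}{\Gamma(s)}\big(\dim U\,\Vol\,J_n(s)+H_{n,U}(s)\big).
\end{equation}
The volume term is $J_n(s)=2h_s(j+1,j)-2h_s(j,j+1)$, where
\begin{equation}\label{h}
h_s(k,a)=\frac{\Gamma(s-\frac32)\,a^{3-2s}+2k^2\,\Gamma(s-\frac12)\,a^{1-2s}}{(4\pi)^{3/2}},\qquad h_0(k,a)=\frac{a^3-3k^2a}{6\pi}.
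\end{equation}
The geodesic term is
\[
H_{n,U}(s)=2\sum_{[\gamma]\neq1}w_\gamma\int_0^\infty t^{s-1}\frac{e^{-\ell_\gamma^2/4t}}{\sqrt{4\pi t}}\left(e^{-tj^2}\cos(j+1)\theta_\gamma-e^{-t(j+1)^2}\cos j\theta_\gamma\right)dt .
\]

We need a bound on $H_{n,U}$ that is uniform in $n$. Let $\ell_*$ be the length of the shortest closed geodesic. For $a\geq j\geq3/2$ and $\ell\geq\ell_*$ we have
\[
\frac{\ell^2}{4t}+ta^2\ \geq\ \frac56\,j\ell+\frac16\left(\frac{\ell_*^2}{4t}+t\right).
\]
Also $|w_\gamma|\leq{\rm const}\cdot\dim U\,\ell_\gamma e^{-\ell_\gamma}$. Therefore
\begin{equation}\label{bound}
|H_{n,U}(s)|\leq C(s)\,\dim U\;e^{-5(n-3)\ell_*/12}\sum_{[\gamma]\neq1}\ell_\gamma\,e^{-9\ell_\gamma/4},
\end{equation}
where $C(s)$ is locally bounded on $\C$ and independent of $n$ and $U$. The last sum converges because $9/4>2$, so $H_{n,U}$ is entire. The same estimate shows that the alternating heat trace decays as $t\to\infty$, and so no zero mode term had to be subtracted in (\ref{zeta-n}).

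We define $J_n$ by the same formula for $n=0,1,2$, with the convention $h_s(k,0)=0$. For all $n$, (\ref{h}) gives
\[
\tfrac12J_n(0)=-\frac{6j^2+6j+1}{6\pi}=-\kappa_n .
\]
Since $1/\Gamma(s)=s+O(s^2)$, the function
\begin{equation}\label{zeta-hat}
\hat\zeta_{n,U}(s)=\zeta_{n,U}(s)-\dim U\,\Vol\,J_n(s)/\Gamma(s)
\end{equation}
satisfies $\frac12\hat\zeta_{n,\chi_m}'(0)=\log\hat T_{n,m}$, with $\hat T_{n,m}$ as in (\ref{T-hat}).

For $n\geq3$ this number is $\frac12H_{n,\chi_m}(0)$. We use the identities
\[
\int_0^\infty\frac{e^{-\ell^2/4t-ta^2}}{\sqrt{4\pi t}}\frac{dt}{t}=\frac{e^{-a\ell}}{\ell},\qquad
\frac{e^{-j\ell}\cos(j+1)\theta-e^{-(j+1)\ell}\cos j\theta}{2(\cosh\ell-\cos\theta)}=\re\frac{\lambda^{n+2}}{1-\lambda^2},
\]
where $\lambda=e^{(-\ell+\im\theta)/2}$. They give
\begin{equation}
\log\hat T_{n,m}=\sum_{[\gamma]\neq1}\frac{\ell^0_\gamma}{\ell_\gamma}\,{\rm tr}\,\chi_m(\gamma)\,\re\frac{\lambda_\gamma^{n+2}}{1-\lambda_\gamma^2}.
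\end{equation}
Expanding the denominator and summing over the powers of each primitive class yields (\ref{geodesics}).

\subsection{The sum over levels}

Fix $p\in\{0,1\}$ and put $U_n=\chi_n\otimes\chi_{2p}$, which has dimension $(n+1)(2p+1)$. For $\re s>3$ the sums over eigenvalues on $P_\chi$ converge absolutely. By Proposition \ref{p-dolbeault} and (\ref{zeta-hat}), the zeta function of $I_p$ is
\begin{equation}\label{zeta-6}
\zeta(s)=\sum_{n\geq0}\hat\zeta_{n,U_n}(s)+(2p+1)\,\Vol\,\frac{J(s)}{\Gamma(s)},\qquad J(s)=\sum_{n\geq0}(n+1)J_n(s).
\end{equation}
By (\ref{bound}), the terms with $n\geq3$ in the first sum converge absolutely and locally uniformly on all of $\C$. This sum can thus be continued to $s=0$ and differentiated term by term.

In $J(s)$ we collect the terms with the same value of $a\in\{\frac12,1,\frac32,\ldots\}$:
\begin{align*}
J(s)&=2\sum_a\big((2a+1)\,h_s(a+1,a)-(2a-1)\,h_s(a-1,a)\big)\\
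&=\frac{4}{(4\pi)^{3/2}}\sum_a\left(\Gamma(s-\tfrac32)\,a^{3-2s}+(10a^2+2)\,\Gamma(s-\tfrac12)\,a^{1-2s}\right).
\end{align*}
The sums are $\sum_aa^{l-2s}=2^{2s-l}\zeta_R(2s-l)$, where $\zeta_R$ is the Riemann zeta function. At $s=0$ they equal $1/960$ for $l=3$ and $-1/24$ for $l=1$. So $J$ is regular at $s=0$, with
\begin{equation}
J(0)=\frac{1}{3\pi}\left(-\frac{28}{960}+\frac{6}{24}\right)=\frac{53}{720\pi}.
\end{equation}
Differentiating (\ref{zeta-6}) at $s=0$ we arrive at
\begin{equation}\label{I-p}
I_p=\exp\left((2p+1)\frac{53}{1440\pi}\Vol\right)\prod_{n\geq0}\ \prod_{V_m\subset V_n\otimes V_{2p}}\hat T_{n,m},\qquad p=0,1 .
\end{equation}

It remains to take the ratio. For $p=0$ only $m=n$ occurs. For $p=1$ we have $m=2$ when $n=0$, $m=1,3$ when $n=1$, and $m=n-2,n,n+2$ when $n\geq2$. The factors $\hat T_{n,n}$ with $n\geq1$ cancel in $I_1/I_0$, and what is left is (\ref{Z}). Proposition \ref{p-loop} is now established. \qed

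\section{Discussion}

We have obtained two results. At the classical level, the whole Hitchin theory in the special gauge is a 3D gravity theory with gauge algebra $\s$, and the reduction of \cite{HKS} is its restriction to a three-dimensional subalgebra. At one loop, the 6D partition function over a closed hyperbolic manifold is given by (\ref{Z}).

The second result was derived without the special gauge, and so it provides a check of the first. Around $P_\chi$, the quadratic part of $CS(A)$ splits according to (\ref{spectrum}) into complex Chern-Simons fields with values in $V_n\otimes\chi_m$. Each of these should contribute one factor $T_{n,m}$, and the modes of $b$ and $\eta$ that are constant along the fibre should contribute the factor $T_{0,0}^{-1}$ of a 2-form field. These are the factors in (\ref{Z}). The volume term cannot be found in this way, and depends on the 6D zeta regularisation. By (\ref{I-p}) it cancels in the combination $I_1/I_0^3$, which \cite{PW} identifies with the one-loop factor of the B-model in the K\"ahler case.

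Our results have some limits. The polynomial action (\ref{S-poly}) covers, up to diffeomorphism, every form of negative type that vanishes nowhere on the fibres, but we have constructed the special gauge only near special solutions. We do not know whether it can always be reached. The partition function (\ref{Z}) leaves out the finitely many zero modes, and we have not treated forms of positive type.

Finally, complex vector fields do not generate flows on $N$, so there is no evident notion of holonomy by which to classify flat $\s_\C$-connections. A flat $\mathfrak{sl}(2,\C)$-connection with non-degenerate frame forces $M$ to be hyperbolic. Whether the same is true for $\s_\C$ is a natural next question. By Proposition \ref{p-solutions}, any counterexample would give a complex structure with trivial canonical bundle on $M\times S^3$.

\section*{Appendix}

Here we prove the second half of Proposition \ref{p-gauge}. The idea is to move each fibre separately by solving an elliptic equation, as in McLean's deformation theory of special Lagrangian submanifolds \cite{McLean}.

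\subsection*{The equation for a fibre}

Let $\Psi_0=z_0\nu_{A_0}$ be the complex form of the given special solution, and let $N_x=\{x\}\times N$. Since $\ima A_0$ is non-degenerate, the map $\xi\mapsto(i_\xi\Psi_0)|_{N_x}$ is a real-linear isomorphism from $TP|_{N_x}$ to the bundle of complex 2-forms on $N$.

Choose a metric on $P$, and a metric on $N$ with volume form $\nu$. For a complex function $f$ on $N$, let $\xi_{x,f}$ be the vector field along $N_x$ that corresponds to $*df$. Define $\iota_{x,f}:N\to P$ by $\iota_{x,f}(y)=\exp_{(x,y)}\xi_{x,f}(y)$. For a complex 3-form $\Psi$ on $P$ put
\[
{\cal F}(\Psi,x,f)=\Pi\left(\iota_{x,f}^*\Psi/\nu\right),
\]
where $\Pi$ subtracts from a function its mean over $N$. We take $\Psi$ of class $C^3$, and $f$ of zero mean in the H\"older space $C^{2,1/2}(N)$. Then ${\cal F}$ is a $C^1$ map into the functions of zero mean in $C^{0,1/2}(N)$.

We have ${\cal F}(\Psi_0,x,0)=0$ for every $x$. Since $d\Psi_0=0$, Cartan's formula shows that the derivative with respect to $f$ at this point is $f\mapsto(d*df)/\nu$. This is the Laplacian, which is an isomorphism between the two spaces of functions of zero mean. By the implicit function theorem and compactness of $M$, for $\Psi$ near $\Psi_0$ there is a unique small solution $f(\Psi,x)$ of ${\cal F}=0$. It is $C^1$ in $(\Psi,x)$, and $f(\Psi_0,x)=0$.

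\subsection*{The diffeomorphism}

Let $\Omega$ be smooth and $C^3$-close to $\re\Psi_0$, so that $\Psi=\Omega+\im\hat\Omega$ is smooth and $C^3$-close to $\Psi_0$. Define $\varphi(x,y)=\iota_{x,f(\Psi,x)}(y)$. Both $f$ and $\partial f/\partial x$ are small in $C^{2,1/2}(N)$, uniformly in $x$. Hence $\varphi$ is $C^1$-close to the identity, and so is a diffeomorphism isotopic to it.

To see that $\varphi$ is smooth, note that for each $x$ the function $f$ solves $\iota_{x,f}^*\Psi=z(x)\nu$ for a constant $z(x)$. This is a second order system with smooth coefficients. Its linearisation is close to the Laplacian, so it is elliptic and $f$ is smooth on $N$. By elliptic regularity the linearisation of ${\cal F}$ is then invertible from $C^{k+2,1/2}$ to $C^{k,1/2}$ for every $k$. The implicit function theorem in these spaces shows that $f$ is jointly smooth in $x$ and $y$.

By construction $\varphi^*\Psi$ restricts to $z(x)\nu$ on $N_x$. Since $\varphi^*\Omega$ is closed and lies in the class $[\nu+\omega]$, integration over $N_x$ gives $\re z(x)=1$. The map $\Omega\mapsto\hat\Omega$ commutes with orientation preserving diffeomorphisms, and therefore $\varphi^*\Omega$ is special. \qed

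\end{document}
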